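\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Br}{\mathcal{B}r}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\Mag}{\mathcal{M}ag}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
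\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Orlik--Solomon algebras of multiarrangements \\
and the double Coxeter arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We attach to every complex multiarrangement of hyperplanes a
  finite-dimensional algebra which extends the Orlik--Solomon algebra.
  We prove that it has a Brieskorn decomposition and that it
  categorifies the characteristic polynomial of Abe, Terao and
  Wakefield. As a consequence, every Weyl group acts on an associated
  graded algebra of the cohomology of its Shi arrangement. This algebra
  exists for all finite Coxeter groups.
\end{abstract}

\section*{Introduction}

Let $W$ be an irreducible finite Coxeter group of rank $n$, with Coxeter
number $h$ and exponents $e_1,\dots,e_n$. In \cite{CV}, F.~Chapoton and
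B.~Vallette predicted that each Weyl group acts on two Cohen--Macaulay
posets, of pointed and of multi-pointed partitions, with characteristic
polynomials $(x-h)^n$ and $\prod_i(x-h-e_i)$. They treated the first in
types $A$ and $B$ and the second in type $A$, and hoped for a geometric
construction valid in all types. The two polynomials are those of the
Shi and Catalan arrangements, but the Shi arrangement is not stable
under $W$. The symmetry appears only once parallel hyperplanes have
merged. The result, the double Coxeter arrangement, is a
\emph{multiarrangement}, that is, a set of hyperplanes with
multiplicities. They suggested that pointed partitions supply the
intersection poset which this object lacks.

Taken literally, the prediction is too strong. It asks for a transitive
action on $h$ maximal elements, and $W(E_6)$ has no transitive action on
$12$ points: its simple subgroup of index two has no proper subgroup of
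index less than $27$. One must therefore decide which part of an
intersection poset to keep. We keep its Whitney homology, which is the
Orlik--Solomon algebra, and we construct it for every multiarrangement.\\

T.~Abe, H.~Terao and M.~Wakefield \cite{ATW} defined the characteristic
polynomial of a multiarrangement $\cM$ as a limit of Hilbert series. It
is not determined by the intersection lattice and the multiplicities,
and we know of no earlier cohomology theory which computes it. We show
that the cohomology $\OS(\cM)$ of the logarithmic de Rham complex does.

With no hypothesis on $\cM$, this algebra is assembled from the
cohomology of the open strata of the underlying arrangement and from one
local space for each flat (Theorem~\ref{strata}). It is
finite-dimensional, and its part of weight zero is the usual
Orlik--Solomon algebra (Theorem~\ref{weights}). It has a Brieskorn
decomposition, and the Euler characteristics of the summands are the
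``M\"obius numbers'' of $\cM$ (Theorem~\ref{brieskorn}).

When $\cM$ is tame, for instance free, each summand is concentrated in
one degree, as for a Cohen--Macaulay poset. The coefficients of the
characteristic polynomial are then Betti numbers up to sign
(Theorem~\ref{tame}), and there is a shellable poset with this
characteristic polynomial (Theorem~\ref{poset}). Concentration can fail
without tameness, already in rank $4$ (Proposition~\ref{pentagon}).\\

When the parallel hyperplanes of an affine arrangement with free cone
merge, the cohomology ring of its complement degenerates to the algebra
of the limit (Theorem~\ref{merge}). This gives an action of the Weyl
group on an associated graded algebra of the cohomology of the Shi
arrangement. For every finite Coxeter group, we get two algebras with an
action of $W$ which have the predicted characteristic polynomials and
concentration property (Theorem~\ref{coxeter}). In type $A$, we also
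answer a question of \cite{CV}: the multi-pointed partition poset and
the Catalan arrangement carry the same representation in top degree
(Theorem~\ref{typeA}).

Two limitations should be stated. The group $W$ acts on our algebras,
but we do not construct an action on the posets of Theorem~\ref{poset}.
Moreover, in type $A$, the double Coxeter arrangement and the pointed
partition poset give the same dimensions but different characters.\\

For arrangements without multiplicities, the logarithmic de Rham complex
computes the cohomology of the complement. This was conjectured by
Terao, proved in the free case in \cite{CNM} and in the tame case in
\cite{WY}, and proved in general by D.~Bath \cite{Bath}. It is a special
case of Theorem~\ref{weights}. Our use of local cohomology comes from
these papers, and our regularity bound adapts Bath's use of the method
of Derksen and Sidman \cite{DS}. For a smooth hypersurface with a
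multiplicity, the analogue of Theorem~\ref{strata} is G.~Scott's version
of the Mazzeo--Melrose theorem \cite{Scott}. Abe \cite{Abe} proved, with
a different differential, that the characteristic polynomial of a tame
multiarrangement has alternating signs. Twisted logarithmic de Rham
complexes, including some for multiarrangements, appear in recent work
of V.~Dotsenko \cite{Dot}. Our complexes are untwisted, but the free
case of our computations should be regarded as close to that work.

\subsection*{Conventions}

The ground field is $\CC$. Let $V$ be a vector space of dimension $n$,
let $S$ be its ring of polynomial functions, and let $\mm$ be the ideal
of the origin. A multiarrangement $\cM=(\cA,m)$ is a finite set $\cA$ of
linear hyperplanes $H=\ker\alpha_H$ with integers $m(H)\geq1$. We put
$Q=\prod_H\alpha_H^{m(H)}$ and $|m|=\deg Q$. It is \emph{essential} if
the hyperplanes meet only in $0$.

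The lattice $L$ of flats is ordered by reverse inclusion and ranked by
codimension, and $\mu$ is its M\"obius function. For $Y\in L$, let
$\cA_Y$ be the set of hyperplanes containing $Y$. With their
multiplicities, they form an essential multiarrangement $\cM_Y$ in
$V/Y$. The other hyperplanes cut out an arrangement $\cA^Y$ in $Y$,
whose complement is denoted by $Y^\circ$.

By the theorems of Brieskorn and of Orlik and Solomon \cite{OT}, the de
Rham cohomology $H^*(Y^\circ)$ is the algebra of forms generated by the
restrictions of the $d\alpha_H/\alpha_H$ with $H\notin\cA_Y$, and
\begin{equation}\label{classical}
  H^*(Y^\circ)=\bigoplus_{X\geq Y}B(Y,X).
\end{equation}
Here $B(Y,X)$ has dimension $|\mu(Y,X)|$ and is spanned by the products
of $\rk X-\rk Y$ generators with $H\in\cA_X\setminus\cA_Y$.

We write $\eu$ for the Euler characteristic of a graded vector space.

\section{The cohomology of a multiarrangement}

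This section defines the algebra $\OS(\cM)$ and describes its structure
for an arbitrary multiarrangement.

\subsection{Definitions}

A rational differential form on $V$ is \emph{logarithmic} along $\cM$
\cite{Ziegler} if it is regular on $V^\circ$ and if, near the generic
point of each $H\in\cA$, it can be written
\begin{equation}\label{logform}
  \frac{d\alpha_H}{\alpha_H^{m(H)}}\wedge\eta+\eta'
\end{equation}
with $\eta$ and $\eta'$ regular. Forms of this shape are stable under
products and under $d$. So the logarithmic forms make up a differential
graded algebra $\Omega(\cM)$. Besides the degree of forms, it is graded
by the \emph{weight}, for which the coordinates $x_i$ and their
differentials have weight $1$. The differential preserves the weight.

\begin{definition}[Orlik--Solomon algebra]
  The \emph{Orlik--Solomon algebra} $\OS(\cM)$ is the cohomology of
  $(\Omega(\cM),d)$.
\end{definition}

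For instance, if $V=\CC$ and $Q=x^m$, it has the basis
$1,dx/x,\dots,dx/x^m$.

Let $D^p(\cM)$ be the module of polynomial $p$-vector fields whose
contraction with each $d\alpha_H$ is divisible by $\alpha_H^{m(H)}$. It
is graded by the degree of the coefficients. Contraction with
$dx_1\cdots dx_n/Q$ is an isomorphism
\begin{equation}\label{contraction}
  D^{n-p}(\cM)\simeq\Omega^p(\cM),
\end{equation}
which sends degree $a$ to weight $a+p-|m|$. These modules are reflexive.
The module $\Omega^1$ is dual to $D^1$, and $\Omega^p$ and $D^p$ are the
double duals of their exterior powers. The algebra $\Omega$ of a product
is the tensor product of those of the factors \cite[Lemma 1.4]{ATW}. One
says that $\cM$ is \emph{free} if $D^1(\cM)$ is free, and the degrees of
a homogeneous basis are then its \emph{exponents}.

Let $\cK$ be the complex of Zariski sheaves on $V$ defined by
$\Omega(\cM)$. For a locally closed subset $Z$, let $\HH_Z$ be the
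hypercohomology of $\cK$ with supports in $Z$. As $V$ is affine,
$\HH_V=\OS(\cM)$.

\begin{definition}[Local spaces]
  If $\cM$ is essential, put $G(\cM)=\HH_{\{0\}}$. For any $\cM$ and any
  flat $Y$, put $G_Y=G(\cM_Y)$.
\end{definition}

Thus $G_V=\CC$. The space $G(\cM)$ is the cohomology of the tensor
product of $\Omega(\cM)$ with the \v Cech complex of $x_1,\dots,x_n$. It
is graded by the weight, and there is a spectral sequence
\begin{equation}\label{spectral}
  E_1^{p,j}=H^j_\mm(\Omega^p(\cM))\ \Longrightarrow\ G^{p+j}(\cM).
\end{equation}
Pulling back along $V\to V/Y$ gives maps $\OS(\cM_Y)\to\OS(\cM)$ and
$G_Y\to\HH_Y$.

\subsection{Decomposition along the strata}

For each flat $Y$, choose products $\omega_{Y,j}$ of forms
$d\alpha_H/\alpha_H$, with $H\notin\cA_Y$, whose restrictions form a
basis of $H^*(Y^\circ)$. They are closed elements of $\Omega(\cM)$ of
weight zero.

\begin{theorem}\label{strata}
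  The space $\OS(\cM)$ has a canonical filtration whose quotient of
  index $k$ is
  \[
    \bigoplus_{\rk Y=k}G_Y\otimes H^*(Y^\circ).
  \]
  The map $\bigoplus_{Y,j}G_Y\to\OS(\cM)$, given on the summand $(Y,j)$
  by $g\mapsto g\,\omega_{Y,j}$, is an isomorphism.
\end{theorem}

\begin{proof}
  Let $Z_k$ be the union of the flats of rank at least $k$. Then
  $Z_0=V$, and $Z_k\setminus Z_{k+1}$ is the disjoint union of the
  $Y^\circ$ with $\rk Y=k$. So there are long exact sequences
  \[
    \cdots\to\HH_{Z_{k+1}}\to\HH_{Z_k}\xrightarrow{\ r\ }
    \bigoplus_{\rk Y=k}\HH_{Y^\circ}\to\cdots.
  \]
  Let $Y$ be a flat of rank $k$ and let $g\in G_Y$. The product
  $g\,\omega_{Y,j}$ is defined in $\HH_Y$, because $\omega_{Y,j}$ is a
  closed global section of $\cK$. Hence it defines a class in
  $\HH_{Z_k}$, whose image under $r$ lies in the summand
  $\HH_{Y^\circ}$. By Lemma~\ref{local}, this summand is
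  $G_Y\otimes H^*(Y^\circ)$ and the image is $g\otimes\omega_{Y,j}|_Y$.

  It follows that $r$ is onto in every degree. The long exact sequences
  therefore break into short ones, and the $\HH_{Z_k}$ filter
  $\OS(\cM)$ with the stated quotients. The map of the statement induces
  an isomorphism on each quotient, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{local}
  There is a canonical isomorphism
  $\HH_{Y^\circ}\simeq G_Y\otimes H^*(Y^\circ)$. If $g\in G_Y$ and
  $\omega$ is a product of forms $d\alpha_H/\alpha_H$ with
  $H\notin\cA_Y$, it sends $g\,\omega$ to $g\otimes\omega|_Y$.
\end{lemma}

\begin{proof}
  Choose a splitting $V=N\times Y$, and let $\cK'$ be the complex of
  $\cM_Y$ on $N\simeq V/Y$. For any smooth affine variety $Z$, the \v
  Cech complex of the coordinates of $N$ and the K\"unneth formula give
  \begin{equation}\label{kunneth}
    \HH_{\{0\}\times Z}(N\times Z,\cK'\boxtimes\Omega_Z)
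    =G_Y\otimes H^*(Z),
  \end{equation}
  naturally in $Z$. Near $Y^\circ$, the complex $\cK$ is equal to
  $\cK'\boxtimes\Omega_Y$. So excision and (\ref{kunneth}), with
  $Z=Y^\circ$, give an isomorphism.

  Let $\widetilde\omega$ be the pull-back of $\omega$ under
  $(\nu,y,t)\mapsto(t\nu,y)$, where $t\in\CC$. It is closed, and regular
  near $\{0\}\times Y^\circ\times\CC$. By excision and (\ref{kunneth}),
  the product $g\,\widetilde\omega$ is an element of
  $G_Y\otimes H^*(Y^\circ\times\CC)$. Its restrictions to $t=1$ and to
  $t=0$ coincide, by homotopy invariance of de Rham cohomology. They are
  $g\,\omega$ and $g\otimes\omega|_Y$. This formula also shows that the
  isomorphism does not depend on the splitting.
\end{proof}

\subsection{Weights}

\begin{theorem}\label{weights}
  The space $G_Y$ is finite-dimensional and vanishes in degrees greater
  than $\rk Y$. If $Y\neq V$, all its weights are negative. Hence
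  $\OS(\cM)$ is finite-dimensional, it has no positive weight, and its
  subalgebra of weight zero is $H^*(V^\circ)$.
\end{theorem}

\begin{proof}
  For the statements on $G_Y$, we may assume that $\cM$ is essential,
  that $n\geq1$ and that $Y=\{0\}$. By Theorem~\ref{strata}, $G(\cM)$
  embeds in $\OS(\cM)$. So its degrees are at most $n$ and its weights
  are at least $-|m|$.

  By Lemma~\ref{regularity} and (\ref{contraction}), each
  $\Omega^p(\cM)$ has Castelnuovo--Mumford regularity at most $0$ for
  the weight. This means that $H^j_\mm(\Omega^p)$ lives in weights at
  most $-j$. It is also finite-dimensional in each weight, and zero for
  $j=0$. By (\ref{spectral}), $G(\cM)$ lives in negative weights and is
  finite-dimensional in each of them. The statements on $\OS(\cM)$ now
  follow from Theorem~\ref{strata}.
\end{proof}

\begin{remark}\label{simple}
  If $m=1$, contraction with the Euler field preserves $\Omega(\cM)$. By
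  Cartan's formula, only the weight zero contributes to the cohomology.
  So $G_Y=0$ for $Y\neq V$, and $\OS(\cM)=H^*(V^\circ)$. This is Bath's
  theorem.
\end{remark}

\begin{lemma}\label{regularity}
  If $\cM$ is essential, then $\reg D^p(\cM)\leq|m|-n+p$.
\end{lemma}

\begin{proof}
  We use induction on $|m|$. The case $p=0$ is clear, and it includes
  the case $n=0$. Assume that $p\geq1$. Let $\cM-H$ be obtained by
  lowering the multiplicity of $H$ by one.

  Suppose that some $\cM-H$ is not essential. Then $\cM$ is the product
  of an essential multiarrangement $\cM'$ and of a simple point
  $\{x=0\}$ on a line. So
  $D^p(\cM)\simeq D^p(\cM')[x]\oplus xD^{p-1}(\cM')[x]$, and the bound
  follows by induction.

  Otherwise $|m|>n$, and $s=|m|-n+p-2$ is nonnegative. Let $N$ and $N_H$
  be the quotients of the free module of $p$-vector fields by $D^p(\cM)$
  and by $D^p(\cM-H)$. By induction, $\reg N_H\leq s$. The kernel of
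  $N\to N_H$ is killed by $\alpha_H$. Lemma~\ref{approx} gives
  $\reg N\leq s+1$, hence $\reg D^p(\cM)\leq s+2$.
\end{proof}

The next lemma is due to Derksen and Sidman \cite{DS}. We recall its
proof.

\begin{lemma}\label{approx}
  Let $N$ be a finitely generated graded $S$-module, generated in
  degrees at most $s$. Let $N\to N_i$ be finitely many surjections, with
  $\reg N_i\leq s$, whose kernels are killed by linear forms $\alpha_i$
  spanning $V^*$. Then $\reg N\leq s+1$.
\end{lemma}

\begin{proof}
  We use induction on $n$, the case $n=0$ being clear. For a general
  linear form $y$, the regularity of $N$ is the larger of those of
  $N/yN$ and of $T=H^0_\mm(N)$, and likewise for each $N_i$
  \cite[Chapter 4]{Eis}. So the hypotheses hold for $N/yN$ over $S/yS$,
  and $\reg N/yN\leq s+1$.

  Since $T/yT$ embeds in $H^0_\mm(N/yN)$, we have $T_a=yT_{a-1}$ for
  $a\geq s+2$. For such $a$, an element of $T_{a-1}$ maps to zero in
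  every $N_i$. It is then killed by every $\alpha_i$, hence by $y$. So
  $T_a=0$.
\end{proof}

\subsection{Characteristic polynomials}

By \cite[Theorem 2.5]{ATW}, the series
\[
  \psi(t,q)=\sum_p\Hilb(D^p(\cM),q)\,\bigl(t(q-1)-1\bigr)^p
\]
is a polynomial in $t$ and $q$. The \emph{characteristic polynomial} of
$\cM$ is $\chi(\cM,x)=(-1)^n\psi(x,1)$. It satisfies the local-global
formula \cite[Theorem 3.3]{ATW}
\begin{equation}\label{localglobal}
  \chi(\cM,x)=\sum_{X\in L}\chi(\cM_X,0)\,x^{\dim X}.
\end{equation}
If $\cM$ is free with exponents $d_1,\dots,d_n$, it is equal to
$\prod_i(x-d_i)$ \cite[Theorem 4.1]{ATW}.

For $X\in L$, let $\OS_X$ be the quotient of $\OS(\cM_X)$ by the sum of
the images of the $\OS(\cM_{X'})$ with $X'<X$. It depends only on
$\cM_X$.

\begin{theorem}\label{brieskorn}
  The maps $\OS(\cM_X)\to\OS(\cM)$ are injective, and there are
  isomorphisms, compatible with degrees and weights,
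  \[
    \OS(\cM)\simeq\bigoplus_{X\in L}\OS_X,\qquad
    \OS_X\simeq\bigoplus_{Y\leq X}G_Y\otimes B(Y,X).
  \]
  The space $\OS_X$ vanishes in degrees greater than $\rk X$, and
  \begin{equation}\label{chi}
    \chi(\cM,x)=\sum_{X\in L}\eu(\OS_X)\,x^{\dim X}
    =\sum_{Y\in L}\eu(G_Y)\,\chi(\cA^Y,x).
  \end{equation}
\end{theorem}

\begin{proof}
  Choose the forms $\omega_{Y,j}$ according to (\ref{classical}), so
  that those giving a basis of $B(Y,X)$ involve only hyperplanes of
  $\cA_X$. The same forms can then be used in Theorem~\ref{strata} for
  $\cM$ and for all the $\cM_X$. This identifies $\OS(\cM_X)$ with
  $\bigoplus_{Y\leq X'\leq X}G_Y\otimes B(Y,X')$, and the maps between
  these algebras with the obvious inclusions. Injectivity and the two
  isomorphisms follow. The bound on degrees comes from
  Theorem~\ref{weights}.

  The complex $\Omega(\cM)$ is finite-dimensional in each weight. By
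  (\ref{contraction}), the generating series of its Euler
  characteristics, weight by weight, is
  \[
    \sum_p(-1)^pq^{p-|m|}\Hilb(D^{n-p}(\cM),q)
    =(-1)^nq^{n-|m|}\psi(q^{-1},q).
  \]
  Setting $q=1$ gives $\eu(\OS(\cM))=\chi(\cM,1)$. Apply this equality
  and (\ref{localglobal}) to each $\cM_X$. We get
  \[
    \sum_{X'\leq X}\eu(\OS_{X'})=\sum_{X'\leq X}\chi(\cM_{X'},0)
  \]
  for all $X$, hence $\eu(\OS_X)=\chi(\cM_X,0)$. This proves the first
  equality in (\ref{chi}). The second holds because
  $\eu(B(Y,X))=\mu(Y,X)$.
\end{proof}

\subsection{The Cohen--Macaulay property}

\begin{definition}[Cohen--Macaulay multiarrangement]
  We say that $\cM$ is \emph{Cohen--Macaulay} if each $\OS_X$ is
  concentrated in degree $\rk X$.
\end{definition}

By Theorem~\ref{brieskorn}, it is equivalent to ask that each $G_Y$ be
concentrated in degree $\rk Y$. By Remark~\ref{simple}, this always
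holds when $m=1$.

Recall that $\cM$ is \emph{tame} if each $\Omega^p(\cM)$ has projective
dimension at most $p$. Free multiarrangements are tame, and so are all
those with $n\leq3$. Put $g_Y=\dim G_Y$.

\begin{theorem}\label{tame}
  Every tame multiarrangement is Cohen--Macaulay. If $\cM$ is
  Cohen--Macaulay, then
  \[
    \OS^k(\cM)=\bigoplus_{\rk X=k}\OS^k(\cM_X),\qquad
    \chi(\cM,x)=\sum_k(-1)^k\dim\OS^k(\cM)\,x^{n-k},
  \]
  and $g_Y=(-1)^{\rk Y}\chi(\cM_Y,1)$. In particular, if $\cM$ is free
  with exponents $d_1,\dots,d_n$, the Poincar\'e polynomial of
  $\OS(\cM)$ is $\prod_i(1+d_it)$.
\end{theorem}

\begin{proof}
  Let $\cM$ be tame. At the generic point of a flat $Y$, the module
  $\Omega^p(\cM)$ has the pull-back of $\Omega^p(\cM_Y)$ as a direct
  summand. So $\cM_Y$ is tame. By the Auslander--Buchsbaum formula,
  $\Omega^p(\cM_Y)$ has depth at least $\rk Y-p$. In the spectral
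  sequence (\ref{spectral}) for $\cM_Y$, we thus have $E_1^{p,j}=0$ when
  $p+j<\rk Y$. Together with Theorem~\ref{weights}, this shows that
  $G_Y$ is concentrated in degree $\rk Y$.

  Now let $\cM$ be Cohen--Macaulay. If $\rk X=k$, the algebras
  $\OS(\cM_{X'})$ with $X'<X$ vanish in degree $k$, so
  $\OS_X=\OS^k(\cM_X)$. The two displayed formulas follow from
  Theorem~\ref{brieskorn}. The value of $g_Y$ is given by (\ref{chi})
  for $\cM_Y$ at $x=1$, since the characteristic polynomial of a
  non-empty central arrangement vanishes at $1$.
\end{proof}

In particular, for a tame multiarrangement, the coefficient of $x^{n-k}$
in $(-1)^k\chi(\cM,x)$ is at least the $k$-th Betti number of $V^\circ$.
This sharpens the nonnegativity proved in \cite{Abe}.

In contrast with the case $m=1$, some hypothesis is needed.

\begin{proposition}\label{pentagon}
  In the arrangement of type $A_4$, give multiplicity $1$ to the five
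  hyperplanes $x_i=x_{i+1}$, $i\in\ZZ/5$, and multiplicity $2$ to the
  five others. This multiarrangement $\cM$ is not Cohen--Macaulay.
\end{proposition}

\begin{proof}
  Let $\cC$ be the arrangement of the five simple hyperplanes. By a
  theorem of Abe and Yoshinaga \cite{AY}, which holds for any subset
  $\cC$ of a Coxeter arrangement, $D^1(\cM)$ is isomorphic to
  $\Omega^1(\cC)$, the degrees of the coefficients being raised by $h$.
  Here $h=5$. Taking duals and exterior powers, we get
  $\Omega^p(\cM)\simeq D^p(\cC)$, where degree $a$ corresponds to weight
  $a-4p$.

  The module $D^1(\cC)$ is the module of syzygies of the five forms
  $x_i-x_{i+1}$. Let $Z_p$ be the module of $p$-cycles of the Koszul
  complex on four variables. Then
  \[
    D^1(\cC)\simeq S(-1)\oplus Z_1,\qquad
    D^2(\cC)\simeq Z_1(-1)\oplus Z_2.
  \]
  We have $H^2_\mm(Z_1)=\CC$, in degree $0$, and $H^2_\mm(Z_2)=0$. So in
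  (\ref{spectral}), the terms $E_1^{1,2}$ and $E_1^{2,2}$ are lines, of
  weights $-4$ and $-7$. The terms $E_1^{0,2}$, $E_1^{3,1}$ and
  $E_1^{4,0}$ vanish, because reflexive modules have depth at least $2$
  and $S$ has depth $4$. Hence $E_1^{1,2}$ survives. So $G^3(\cM)\neq0$,
  whereas $\cM$ has rank $4$.
\end{proof}

\subsection{Shellable posets}

A poset with a minimum is \emph{simplicial} if its lower intervals are
Boolean. When it is pure, a \emph{shelling} is an ordering of its
maximal elements such that, under each of them, there is a unique
minimal element lying under no earlier one. A shelling implies the
Cohen--Macaulay property over $\ZZ$ \cite{Bj84}.

\begin{theorem}\label{poset}
  Let $\cM$ be essential and Cohen--Macaulay. There are a shellable
  simplicial poset $P$ of rank $n$ and a map of posets $P\to L$ which
  preserves the rank and has $\dim\OS_X$ elements over each flat $X$.
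  The characteristic polynomial of $P$ is $\chi(\cM,x)$. The reduced
  homology of $P$ without its minimum is concentrated in top dimension,
  where it has rank $\dim G(\cM)$.
\end{theorem}

\begin{proof}
  Order $\cA$ totally. For a flat $Y$, let $\BC(Y)$ be the broken
  circuit complex of the matroid on $\cA\setminus\cA_Y$ obtained by
  contracting $\cA_Y$. Its faces are the subsets which contain no
  circuit deprived of its least element. This complex is pure and
  shellable, and $|\mu(Y,X)|$ of its faces span $X$ modulo $Y$
  \cite{Bj92}. Choose a face $F_Y$ of $\BC(V)$ which spans $Y$.

  We claim that $F_Y\cup I\in\BC(V)$ for every $I\in\BC(Y)$. Otherwise
  there is a circuit $C$, with least element $c$, such that
  $C\setminus\{c\}\subseteq F_Y\cup I$. If $c\in\cA_Y$, then
  $C\subseteq\cA_Y$, because $I$ is independent in the contraction. So
  $F_Y$ contains a broken circuit, which is impossible. If
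  $c\notin\cA_Y$, then $C\setminus\cA_Y$ contains a circuit of the
  contraction, and this circuit must contain $c$. So $I$ contains a
  broken circuit, which is impossible too.

  Let $P$ consist of the faces of $\BC(V)$ and of the triples $(Y,i,I)$
  with $Y\neq V$, $1\leq i\leq g_Y$ and $I\in\BC(Y)$. The triple
  $(Y,i,I)$ is a new copy of the face $F_Y\cup I$. The elements below it
  are the triples $(Y,i,I')$ and the faces $F'\cup I'$, where
  $I'\subseteq I$ and $F'\subsetneq F_Y$. Then $P$ is simplicial and
  pure. Send each element to the flat that it spans. The fibre over $X$
  has $\sum_{Y\leq X}g_Y|\mu(Y,X)|=\dim\OS_X$ elements. As the M\"obius
  number of an element of rank $k$ is $(-1)^k$, the characteristic
  polynomial is $\chi(\cM,x)$.

  List first the facets of $\BC(V)$ in a shelling order. Then, for each
  pair $(Y,i)$, list the maximal triples $(Y,i,I)$ following a shelling
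  of $\BC(Y)$. If $R$ is the minimal new face of $I$ in that shelling,
  $(Y,i,R)$ is the unique minimal new element under $(Y,i,I)$. So $P$ is
  shellable. The rank of its top homology is
  $|\chi(\cM,1)|=\dim G(\cM)$.
\end{proof}

\section{Double and triple Coxeter arrangements}

We now compare $\OS(\cM)$ with the cohomology of affine arrangements,
and apply the comparison to Coxeter groups.

\subsection{Merging parallel hyperplanes}

Let $\cB$ be an arrangement of affine hyperplanes in $V$, with
complement $U$. Its \emph{limit} is the multiarrangement $\cM$ in which
the multiplicity of a linear hyperplane is the number of hyperplanes of
$\cB$ parallel to it. Its \emph{cone} is the arrangement in $V\oplus\CC$
obtained by homogenizing the equations with a variable $z$ and adding
the hyperplane $z=0$.

\begin{theorem}\label{merge}
  If the cone of $\cB$ is free, the algebra $H^*(U)$ has a canonical
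  multiplicative filtration whose associated graded algebra is
  $\OS(\cM)$. This isomorphism commutes with the linear automorphisms of
  $V$ which preserve $\cB$.
\end{theorem}

\begin{proof}
  Let $1,d_1,\dots,d_n$ be the exponents of the cone. By Ziegler's
  theorem \cite{Ziegler}, the logarithmic vector fields of the cone which
  kill $z$ have a homogeneous basis, of degrees $d_1,\dots,d_n$, whose
  restriction to $z=0$ is a basis of $D^1(\cM)$. Setting $z=1$, we get a
  basis of the vector fields tangent to $\cB$ whose terms of highest
  degree form a basis of $D^1(\cM)$. Let $\omega_1,\dots,\omega_n$ be
  the dual basis. The algebra $\Omega(\cB)$ of logarithmic forms along
  $\cB$ is the exterior algebra over $S$ on the $\omega_i$.

  Filter $\Omega(\cB)$ by the weight at infinity. For a rational form
  $\sum f_I\,dx_I$, this is the maximum of $\deg f_I+|I|$. The
  filtration is compatible with products and with $d$, and its steps are
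  finite-dimensional. The leading parts of the $\omega_i$ form the dual
  basis of $\Omega^1(\cM)$. So the associated graded differential
  algebra is $\Omega(\cM)$. We obtain a convergent multiplicative
  spectral sequence from $\OS(\cM)$ to $H^*(\Omega(\cB))$.

  The map $H^*(\Omega(\cB))\to H^*(U)$ is onto, by Brieskorn's theorem.
  Therefore
  \[
    \dim\OS^k(\cM)\geq\dim H^k(\Omega(\cB))\geq\dim H^k(U).
  \]
  Both ends are the coefficient of $t^k$ in $\prod_i(1+d_it)$. For the
  left one, this is Theorem~\ref{tame}. For the right one, it is Terao's
  factorization theorem \cite{OT}. Hence the spectral sequence
  degenerates and $H^*(\Omega(\cB))=H^*(U)$. The filtration and these
  maps do not depend on the chosen basis, which gives the last
  statement.
\end{proof}

\subsection{Actions of Coxeter groups}

Let $\cA$ be the complexified reflection arrangement of an irreducible
finite Coxeter group $W$. Let $r\cA$ be this arrangement with constant
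multiplicity $r$, and fix $k\geq1$. The double and triple Coxeter
arrangements are $2\cA$ and $3\cA$.

We use the following results of Terao \cite{Terao}; see also \cite{Y02}.
The module $D^1(2k\cA)$ has a basis of degree $kh$ which spans a copy of
the reflection representation. The module $D^1((2k+1)\cA)$ has a basis
of invariant fields, of degrees $kh+e_i$.

\begin{theorem}\label{coxeter}
  The multiarrangements $2k\cA$ and $(2k+1)\cA$ are Cohen--Macaulay. The
  group $W$ acts by automorphisms on their Orlik--Solomon algebras, whose
  Poincar\'e polynomials are
  \[
    (1+kh\,t)^n\qquad\text{and}\qquad
    \prod_{i=1}^n\bigl(1+(kh+e_i)\,t\bigr).
  \]
  As a $W$-module, each algebra is the sum, over the orbits of flats
  $Y$, of the modules induced from $G_Y\otimes H^*(Y^\circ)$ by the
  stabilizer of $Y$. The trace of $w\in W$ on $G(2k\cA)$ is
  \[
    \det(w)\,(kh-1)^{\dim V^w}.
  \]
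  The module $G((2k+1)\cA)$ is the sum of
  $\prod_i\frac{kh+e_i-1}{e_i+1}$ copies of the regular representation.
\end{theorem}

\begin{proof}
  The first two sentences follow from Theorem~\ref{tame}. The third
  follows from Theorem~\ref{strata}, whose filtration is stable under
  $W$.

  If $Y\neq\{0\}$, contraction with the Euler field is an acyclic
  differential on $H^*(Y^\circ)$, and it commutes with the stabilizer of
  $Y$. So the equivariant Euler characteristic of $\OS(r\cA)$, which is
  that of $\Omega(r\cA)$, reduces to $(-1)^nG(r\cA)$. Now $\Omega(r\cA)$
  is an exterior algebra over $S$ on the basis dual to Terao's. Hence
  the traces of $w$ on $G(2k\cA)$ and $G((2k+1)\cA)$, graded by the
  weight, are
  \[
    (-1)^n\frac{\det(1-q^{1-kh}w)}{\det(1-qw)}
    \qquad\text{and}\qquad
    (-1)^n\frac{\prod_i(1-q^{1-kh-e_i})}{\det(1-qw)}.
  \]
  Let $q$ tend to $1$. The first expression tends to
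  $(-1)^n(1-kh)^{\dim V^w}$, and $\det(w)=(-1)^{n-\dim V^w}$. The second
  tends to $\prod_i(kh+e_i-1)$ if $w=1$, and to $0$ otherwise. Finally
  $|W|=\prod_i(e_i+1)$.
\end{proof}

By Theorem~\ref{poset}, every finite Coxeter group, including $H_3$ and
$H_4$, thus has two shellable posets over its intersection lattice, with
characteristic polynomials $(x-h)^n$ and $\prod_i(x-h-e_i)$. The first
has top homology of rank $(h-1)^n$. In type $A$, this is the rank found
in \cite{CV} for the extended pointed partition poset.

Suppose now that $W$ is a Weyl group. The extended Shi arrangement
consists of the hyperplanes $\alpha=j$, where $\alpha$ is a positive
root and $j$ is an integer with $-k<j\leq k$. For the extended Catalan
arrangement, one takes $-k\leq j\leq k$.

\begin{corollary}\label{shi}
  The cohomology algebras of the complements of the extended Shi and
  Catalan arrangements have canonical filtrations, with associated
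  graded algebras $\OS(2k\cA)$ and $\OS((2k+1)\cA)$. In particular, $W$
  acts by automorphisms on the associated graded algebra for the Shi
  arrangement. For the Catalan arrangement, the action is the one
  induced by the action on the complement.
\end{corollary}

\begin{proof}
  The limits of the two arrangements are $2k\cA$ and $(2k+1)\cA$. Their
  cones are free, by a theorem of Yoshinaga \cite{Y04}. So
  Theorem~\ref{merge} applies.
\end{proof}

\subsection{Comparison in type $A$}

Let $\Br_N$ be the reflection arrangement of the symmetric group
$\Sy_N$. As in \cite{CV}, the homology of a poset is computed here with
chains going from the minimum to a maximal element. For the intersection
poset of an essential affine arrangement, the top homology is then dual
to the top cohomology of the complement \cite{OT}. Representations of
$\Sy_N$ are self-dual, so we ignore duals.

\begin{theorem}\label{typeA}
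  The following $\Sy_N$-modules are isomorphic: the top homology of the
  poset of multi-pointed partitions of $\{1,\dots,N\}$, the top homology
  of the intersection poset of the Catalan arrangement, and
  $\OS^{N-1}(3\Br_N)$.
\end{theorem}

\begin{proof}
  The last two are isomorphic by Corollary~\ref{shi}. By \cite{CV}, the
  first is $(\Lie\circ\Mag)(N)\otimes\mathrm{sgn}$. Here $\Mag(N)$ is the
  sum of $C_{N-1}=\frac{(2N-2)!}{N!\,(N-1)!}$ regular representations.

  We compute with Frobenius characteristics $\ch$ and plethysm. Let $E$
  be the sum of the complete symmetric functions of positive degree. For
  a series $f$, put $\Sigma f=(-p_1)\circ f\circ(-p_1)$. This operation
  twists the part of degree $N$ by $(-1)^{N-1}\mathrm{sgn}$, and it
  respects plethysm. The Koszul duality between commutative and Lie
  algebras says that $\Sigma\ch\Lie$ is the plethystic inverse of $E$.

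  Put $T=\sum_{N\geq1}(-1)^{N-1}\ch\OS^{N-1}(3\Br_N)$. The flats of
  $\Br_N$ are the set partitions. By Theorem~\ref{tame} and the
  K\"unneth formula,
  \[
    E\circ T=\sum_{N\geq1}\sum_j(-1)^j\ch\OS^j(3\Br_N).
  \]
  The proof of Theorem~\ref{coxeter} shows that the inner sum is
  $(-1)^{N-1}\ch G(3\Br_N)$. This module is the sum of
  $\prod_{i=1}^{N-1}\frac{N+i-1}{i+1}=C_{N-1}$ regular representations.
  Hence $E\circ T=\Sigma\ch\Mag$, and
  \[
    T=(\Sigma\ch\Lie)\circ(\Sigma\ch\Mag)=\Sigma\ch(\Lie\circ\Mag).
    \qedhere
  \]
\end{proof}

\begin{remark}
  For the double arrangement, the agreement with \cite{CV} is only
  numerical. If $X$ is a set partition with blocks of sizes $N_i$, then
  $\OS_X$ has dimension $\prod_iN_i^{N_i-1}$. This is the sum of the
  absolute M\"obius numbers of the pointed partitions over $X$. In
  degree one, both sides are the permutation module on the roots. But
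  for $N=3$, Theorem~\ref{coxeter} shows that a transposition has trace
  $-2-1+0=-3$ on $\OS^2(2\Br_3)$. Its trace on the top homology of the
  pointed partition poset, which is the module of rooted trees twisted
  by the sign, is $-1$.
\end{remark}

\end{document}
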